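\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathbf M}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\trace}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Convergence of Stein variational gradient descent\\ with the median heuristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Stein variational gradient descent with $N$ deterministic particles, the Gaussian kernel, and the bandwidth $h=m^2/\log N$, where $m$ is the current median distance between the particles. The target is $e^{-V}$, with $V$ dissipative and of bounded Hessian, but possibly non-convex. In continuous time, we prove that almost every solution is global and that its long-time average $2$-Wasserstein distance to the target is $O(1/\log N)$. We then obtain the same accuracy for the algorithm itself, with $N$ steps of constant size of order $1/\log N$. Finally, we give an example showing that this rate cannot be improved over a polynomial time horizon.
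\end{abstract}

\section{Introduction}

Interacting particle systems of the form
\begin{equation}\label{eq:flow}
\frac{dx_i}{dt}=\frac1N\sum_{j=1}^N e^{-|x_i-x_j|^2/h}\left(\frac2h(x_i-x_j)-\nabla V(x_j)\right),\qquad i=1,\dots,N,
\end{equation}
are used to approximate a probability measure $\nu=e^{-V}dx$ on $\Rd$ when only $\nabla V$ is available. The potential drives the particles towards the regions where $\nu$ is large, while the first term keeps them apart. The explicit Euler scheme for \eqref{eq:flow} is the Stein variational gradient descent (SVGD) of Liu and Wang \cite{LW16}, now a standard method in Bayesian computation. Its output depends strongly on the bandwidth $h$. The rule proposed in \cite{LW16}, which is still the usual choice, is the \emph{median heuristic}
\begin{equation}\label{eq:median}
h=\frac{m^2}{\ell},\qquad m=\operatorname{median}\{|x_i-x_j|:i<j\},\qquad \ell=\log N,
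\end{equation}
where $m$ is recomputed as the particles move.

For a fixed kernel there is a substantial theory. The mean-field equation is a gradient flow of the relative entropy, which it dissipates at a rate equal to the squared kernel Stein discrepancy \cite{Liu17,LLN19,KSALG20,DNS23}. For finitely many particles, Shi and Mackey \cite{SM23} bounded this discrepancy by $(\log\log N)^{-1/2}$. Banerjee, Balasubramanian and Ghosal \cite{BBG25} improved the bound to $N^{-1/2}$, on average in time, by following the entropy of the joint law of the particles. They also obtained Wasserstein convergence in continuous time after adding a bilinear term to the kernel. See \cite{BBK26,Imp26} for further developments. Other recent works treat modified dynamics, with a regularised velocity \cite{HBBG26}, with Langevin noise \cite{BK26}, or with a kernel built from the target \cite{TdH26}.

Much less is known when the bandwidth follows the particles. Korba, Salim, Arbel, Luise and Gretton \cite[Section 7]{KSALG20} list kernels that depend on the current distribution among their open questions. Melcher, Weissmann, Wilson and Zech \cite{MWWZ25} analyse a different adaptive rule at the mean-field level. Both \cite{MWWZ25} and \cite{LSS26} point out that the median heuristic has no theoretical guarantee. We know of no result showing that \eqref{eq:flow}--\eqref{eq:median} approximates a general target.

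In this paper we show that it does. Under standard assumptions on $V$, which allow for multimodal targets, we prove that for $N$ large
\begin{itemize}
\item the system \eqref{eq:flow}--\eqref{eq:median} has a global solution for almost every initial configuration;
\item for almost every initial configuration the empirical measure $\mu_t$ satisfies
\[
\limsup_{T\to\infty}\frac1T\int_0^T W_2^2(\mu_t,\nu)\,dt\le\frac{C}{(\log N)^2};
\]
\item with high probability, the same bound holds for the average over $N$ iterations of the discrete algorithm, with a constant step of order $1/\log N$.
\end{itemize}
We do not add noise, change the kernel, or truncate the bandwidth.

There are three difficulties. First, the vector field depends on an order statistic, so it is only locally Lipschitz, and it is singular where $m=0$. Second, $h$ has no a priori upper or lower bound, and even for well-distributed particles it vanishes as $N\to\infty$. Estimates that are uniform over a bounded family of kernels therefore do not apply. Third, the Stein discrepancy of the Gaussian kernel does not control weak convergence: for $d\ge3$ it can tend to zero while the mass escapes to infinity \cite{GM17}.

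Our starting point is the computation in \cite{BBG25}, which shows that for a fixed kernel the flow expands $\nu^{\otimes N}$ at a rate close to $N$ times the squared discrepancy. We use it as a statement on volumes, so that it applies to individual trajectories. The main new ingredient is that the median regulates itself. When it is small, half of the pairs are close, and Nash's inequality gives an expansion of volume that dominates the singular terms. When it is large, a fixed fraction of the mass lies many kernel widths away from the origin, and a high moment decreases. The dissipation of that moment also supplies the tail bound that the discrepancy lacks.

\section{Main results}

We now state the results, indicate how they fit together, and say where each one is proved. We assume that $\int_{\Rd}e^{-V}=1$ and that, for some $L,\lambda,b>0$,
\begin{gather}
\tag{H1}\label{H1} V\in C^2(\Rd),\qquad \|D^2V(x)\|\le L\quad\text{for all }x\in\Rd,\\
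\tag{H2}\label{H2} x\cdot\nabla V(x)\ge\lambda|x|^2-b\quad\text{for all }x\in\Rd.
\end{gather}
Examples include mixtures of Gaussians with a common covariance, and logistic regression posteriors with a Gaussian prior. We keep $\ell$ in \eqref{eq:median} as a parameter, subject to
\begin{equation}\tag{H3}\label{H3}
\ell\ge\ell_0,\qquad N\ge\ell^{\,p},\qquad\text{where } p=(d+2)(2d+12),
\end{equation}
and $\ell_0\ge4$ is a large constant depending only on $d$ and $V$. The choice $\ell=\log N$ satisfies \eqref{H3} for all large $N$. Unless stated otherwise, the constants $C,c>0$ depend only on $d$ and $V$.

For $X=(x_1,\dots,x_N)\in\R^{dN}$ we write
\[
\mu_X=\frac1N\sum_{i=1}^N\delta_{x_i},\qquad |X|_\infty=\max_i|x_i|,\qquad \M_s(X)=\int|x|^s\,d\mu_X,\qquad q=d+6.
\]
We set $\nu_N=\nu^{\otimes N}$, $\U=\{X:m(X)>0\}$ and $k_h(z)=e^{-|z|^2/h}$. When the configuration is clear we write $\mu,m,h$ for $\mu_X,m(X),h(X)$. The compactly supported distribution $J=\nabla\mu+\mu\nabla V$ generates the velocity field
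\begin{equation}\label{eq:u}
u(x)=-k_h*J(x)=\int P(x,y)\,d\mu(y),\qquad P(x,y)=k_h(x-y)\Big(\frac2h(x-y)-\nabla V(y)\Big).
\end{equation}
Thus \eqref{eq:flow}--\eqref{eq:median} reads $\dot X=B(X)$, with $B_i(X)=u(x_i)$. The kernel Stein discrepancy $S=S(X)\ge0$ is given by
\begin{equation}\label{eq:S}
S^2=\int(\diver u-\nabla V\cdot u)\,d\mu=\langle J,k_h*J\rangle=\frac1{(2\pi)^d}\int_{\Rd}\widehat{k_h}\,|\widehat J|^2\,d\zeta,
\end{equation}
where $\widehat{k_h}(\zeta)=(\pi h)^{d/2}e^{-h|\zeta|^2/4}$. To control the tails we use
\[
\G(X)=\iint k_h(x-y)\,|x|^{q/2}|y|^{q/2}\,d\mu(x)\,d\mu(y).
\]
Both $S^2$ and $\G$ are explicit sums over pairs of particles, and are continuous on $\U$.

\subsection{The problem in continuous time}

\begin{definition}
A solution of \eqref{eq:flow}--\eqref{eq:median} with initial datum $X^0\in\U$ is a $C^1$ curve $t\mapsto X_t\in\U$ such that $\dot X_t=B(X_t)$ and $X_0=X^0$. We write $\mu_t=\mu_{X_t}$.
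\end{definition}

Since $B$ is locally Lipschitz on $\U$, there is a unique maximal solution, defined on an interval $[0,t_*(X^0))$. Its behaviour is governed by the divergence of $B$ with respect to $\nu_N$,
\[
\mathcal D(X)=\diver B(X)-\sum_{i=1}^N\nabla V(x_i)\cdot B_i(X).
\]

\begin{proposition}\label{prop:div}
Assume \eqref{H1}--\eqref{H3}. Then, for almost every $X\in\U$,
\begin{equation}\label{eq:div}
\mathcal D(X)\ge\Lambda(X):=\frac N4S(X)^2-C\ell.
\end{equation}
\end{proposition}

Notice that the error term does not depend on the bandwidth. The proof is in subsection \ref{sec:div}. Since $\nu_N$ has finite mass, few trajectories can expand it by a large factor. In subsection \ref{sec:global} we use this to exclude the collapse of the median.

\begin{theorem}\label{th:global}
Assume \eqref{H1}--\eqref{H3}. Then, for Lebesgue-almost every $X^0$, the solution of \eqref{eq:flow}--\eqref{eq:median} is global and bounded.
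\end{theorem}

The same argument bounds the time average of $S^2$. To pass to the Wasserstein distance we prove, in section \ref{sec:W2}, the following estimate, which does not involve the dynamics.

\begin{proposition}\label{prop:average}
Assume \eqref{H1}--\eqref{H3}. Let $A\ge1$ and $\Theta\ge\ell^p$, and let $\mathbb P$ be a probability measure on $\U$ such that
\[
\int S^2\,d\mathbb P\le\frac{A\ell}{\Theta},\qquad\int\G\,d\mathbb P\le A,\qquad \M_q\le A\Theta\quad\mathbb P\text{-a.e.}
\]
Then $\displaystyle\int W_2^2(\mu_X,\nu)\,d\mathbb P(X)\le\frac{CA^2}{\ell\log\Theta}$.
\end{proposition}

We apply it to the occupation measure of a trajectory. This gives our first convergence result, proved in subsection \ref{sec:long}.

\begin{theorem}\label{th:flow}
Assume \eqref{H1}--\eqref{H3}. Then the following hold.
\begin{enumerate}
\item For Lebesgue-almost every $X^0$,
\[
\limsup_{T\to\infty}\frac1T\int_0^TW_2^2(\mu_t,\nu)\,dt\le\frac{C}{\ell\log N}.
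\]
\item For every $K\ge1$ there are $C_K=C(d,V,K)$ and a set $\mathcal N$ with $\nu_N(\mathcal N)\le e^{-KN}$ with the following property. If $X^0\notin\mathcal N$ and $\M_q(X^0)\le K$, the solution is global and, for all $T\ge\ell^p$,
\begin{equation}\label{eq:flow bound}
\frac1T\int_0^TS(X_t)^2\,dt\le C_K\Big(\frac1T+\frac\ell N\Big),\qquad
\frac1T\int_0^TW_2^2(\mu_t,\nu)\,dt\le\frac{C_K}{\ell\log\min\{T,N\}}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Some initial data must be excluded. If $\nu$ is the standard Gaussian and $d\ge2$, particles that start on a line through the origin never leave it.
\end{remark}

\subsection{The problem in discrete time}

The SVGD algorithm with step $\eta>0$ is
\begin{equation}\label{eq:scheme}
X^{j+1}=F(X^j),\qquad F(X)=X+\eta B(X).
\end{equation}

\begin{theorem}\label{th:scheme}
Assume \eqref{H1}--\eqref{H3} and let $K\ge1$. There are $c_K,C_K>0$, depending only on $d$, $V$ and $K$, with the following property. Let $\eta$ and $n\in\mathbb N$ satisfy
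\[
\frac1N\le\eta\le\frac{c_K}\ell,\qquad \ell^p\le T:=n\eta\le\frac{c_KN}\ell.
\]
Then there is a set $\mathcal N$ with $\nu_N(\mathcal N)\le e^{-KN}$ such that, if $X^0\notin\mathcal N$ and $\M_q(X^0)\le K$, the iterates $X^0,\dots,X^{n-1}$ belong to $\U$ and
\[
\frac1n\sum_{j=0}^{n-1}S(X^j)^2\le\frac{C_K}T,\qquad
\frac1n\sum_{j=0}^{n-1}W_2^2(\mu_{X^j},\nu)\le\frac{C_K}{\ell\log T}.
\]
Furthermore, if $j_*<n$ minimises $TS(X^j)^2+\G(X^j)$, then $W_2^2(\mu_{X^{j_*}},\nu)\le C_K/(\ell\log T)$.
\end{theorem}

The last assertion selects one iterate by a rule that can be evaluated during the run. We prove the theorem in section \ref{sec:scheme}, together with its consequence for the usual initialisation.

\begin{corollary}\label{cor:iid}
Assume \eqref{H1}--\eqref{H2} and let $\ell=\log N$. Let the initial particles be independent, with a common law $\mu^0$ that has finite entropy relative to $\nu$ and a finite moment of order $d+6$. There are $c,C>0$, depending on $d$, $V$ and $\mu^0$, such that the scheme \eqref{eq:scheme} with $\eta=c/\log N$ satisfies
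\[
\frac1N\sum_{j=0}^{N-1}W_2^2(\mu_{X^j},\nu)\le\frac C{(\log N)^2}
\]
with probability tending to $1$ as $N\to\infty$.
\end{corollary}

\begin{remark}
The logarithmic rate is due to the choice $\ell=\log N$. In section \ref{sec:example} we show by an example that, for this choice, the Wasserstein bound in \eqref{eq:flow bound} is attained at $T=N^{1/11}$. On the other hand, taking $\ell=N^{1/(2p)}$ in Theorems \ref{th:flow} and \ref{th:scheme} gives a polynomial rate with the same Gaussian kernel.
\end{remark}

\begin{remark}
We make no claim about the last iterate, about the scheme beyond $T=c_KN/\ell$, or about the AdaGrad steps used in the experiments of \cite{LW16}. The dimension is fixed, so our results are compatible with the variance collapse seen when $d$ is large compared with $N$ \cite{Ba22}.
\end{remark}

Appendix \ref{ap:tools} contains the functional inequality and the mollifier used in section \ref{sec:W2}.

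\section{A priori estimates for a fixed configuration}

In this section we fix $X\in\U$ and assume \eqref{H1}--\eqref{H3}. After some elementary bounds, we deal with small medians in subsection \ref{sec:div} and with large medians in subsection \ref{sec:moments}.

\subsection{The median and the kernel}

If each of finitely many numbers changes by at most $a$, so does their median. Hence
\begin{equation}\label{eq:m Lip}
|m(X)-m(Y)|\le2|X-Y|_\infty,\qquad\text{and so}\qquad\sum_{j=1}^N|\nabla_{x_j}h|\le\frac{4h}m
\end{equation}
wherever $m$ is differentiable. At least half of the pairs $i<j$ are at distance at most $m$, and at least half are at distance at least $m$. The second fact gives $\mu\otimes\mu(|x-y|\ge m)\ge\frac14$. Therefore
\begin{equation}\label{eq:m mass}
\mu\otimes\mu(|x-y|\le m)\ge\frac12,\qquad\mu\Big(|x|\ge\frac m2\Big)\ge\frac18,\qquad m^2\le32\,\M_2.
\end{equation}

For a finite non-negative measure $\sigma$ let $Q_h(\sigma)=\iint k_h(x-y)\,d\sigma(x)\,d\sigma(y)$. If $a\ge1$, then $k_h\le k_{ah}$ and $\widehat{k_{ah}}\le a^{d/2}\widehat{k_h}$. By Plancherel's theorem,
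\begin{equation}\label{eq:doubling}
Q_h(\sigma)\le Q_{ah}(\sigma)\le a^{d/2}Q_h(\sigma).
\end{equation}
In particular, for every $r>0$,
\begin{equation}\label{eq:pairs}
\sigma\otimes\sigma(|x-y|\le r)\le e\,Q_{r^2}(\sigma)\le e\max\{1,r^2/h\}^{d/2}Q_h(\sigma).
\end{equation}

\begin{lemma}[Estimates on the velocity]\label{lem:u}
Let $\partial_hu$ be the derivative of \eqref{eq:u} with $\mu$ fixed. Then
\[
\|u\|_{L^\infty}\le S,\qquad\|Du\|_{L^\infty}\le\frac{CS}{\sqrt h},\qquad\|\partial_hu\|_{L^\infty}\le\frac{CS}h,\qquad\|u\|_{L^\infty}\le\frac1{\sqrt h}+\int|\nabla V|\,d\mu.
\]
\end{lemma}

\begin{proof}
By Fourier inversion, the Cauchy--Schwarz inequality and \eqref{eq:S},
\[
\|D^ju\|_{L^\infty}\le S\left(\frac1{(2\pi)^d}\int_{\Rd}|\zeta|^{2j}\,\widehat{k_h}\right)^{1/2}=C_jh^{-j/2}S,\qquad C_0=1.
\]
The third bound follows since $\partial_hk_h=\frac14\Delta k_h+\frac d{2h}k_h$. The last one follows from \eqref{eq:u} and $2se^{-s^2}\le1$.
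\end{proof}

\subsection{Small medians. Proof of Proposition \ref{prop:div}}\label{sec:div}

\begin{lemma}[A small median forces a large discrepancy]\label{lem:small}
There is $m_0\in(0,1]$, depending only on $d$ and $V$, such that $m\le m_0$ implies
\[
S^2\ge\frac{c}{\ell^{d/2}m^2}=\frac c{\ell^{1+d/2}h}.
\]
\end{lemma}

\begin{proof}
Assume $m\le1$, so that $h\le1$. Let $\gamma=a_hk_{h/2}$, where $a_h>0$ is such that $\gamma*\gamma=k_h$. Put $f=\gamma*\mu$ and $Q=Q_h(\mu)$. Then
\[
\|f\|_{L^2}^2=Q,\qquad\|f\|_{L^1}=(\pi h)^{d/4},\qquad S=\|\gamma*J\|_{L^2}.
\]
We write $\gamma*J=\nabla f+f\nabla V+\mathcal R$. By \eqref{H1},
\[
|\mathcal R(x)|\le L\int|x-y|\,\gamma(x-y)\,d\mu(y)\le L\sqrt h\;a_h\,k_h*\mu(x).
\]
Since $\widehat{k_h}\le2^{d/2}\widehat{k_{h/2}}$, we get $\|\mathcal R\|_{L^2}^2\le CQ$. Integrating by parts,
\[
\|\nabla f+f\nabla V\|_{L^2}^2=\int_{\Rd}\Big(|\nabla f|^2+f^2|\nabla V|^2-f^2\Delta V\Big)\ge\|\nabla f\|_{L^2}^2-dLQ.
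\]
Hence $\|\nabla f\|_{L^2}^2\le2S^2+CQ$.

By \eqref{eq:m mass} and \eqref{eq:pairs} with $r=m$, we have $Q\ge c\ell^{-d/2}$. Nash's inequality $\|f\|_{L^2}^{2+4/d}\le C\|\nabla f\|_{L^2}^2\|f\|_{L^1}^{4/d}$, see \cite{Nash58}, then gives
\[
\|\nabla f\|_{L^2}^2\ge\frac{cQ^{1+2/d}}h\ge\frac{cQ}{\ell h}=\frac{cQ}{m^2}.
\]
Thus $2S^2\ge(cm^{-2}-C)Q$, and the result follows by choosing $m_0$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:div}]
By Rademacher's theorem we may assume that $m$ is differentiable at $X$. The velocity $B_i=u(x_i)$ depends on $X$ through $x_i$, $\mu$ and $h$. Accordingly $DB=A^{(1)}+A^{(2)}+A^{(3)}$, with $d\times d$ blocks
\begin{equation}\label{eq:DB}
A^{(1)}_{ij}=\delta_{ij}\,Du(x_i),\qquad A^{(2)}_{ij}=\frac1ND_yP(x_i,x_j),\qquad A^{(3)}_{ij}=\partial_hu(x_i)\otimes\nabla_{x_j}h.
\end{equation}
Since $D_yP(x,x)=-\frac2hI-D^2V(x)$, taking traces and using \eqref{eq:S} we find
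\[
\mathcal D=NS^2-\frac{2d}h-\int\Delta V\,d\mu+\sum_{i=1}^N\partial_hu(x_i)\cdot\nabla_{x_i}h.
\]
Without the last term, this is the identity of \cite{BBG25}. By Lemma \ref{lem:u} and \eqref{eq:m Lip}, the last term is bounded in absolute value by $CS/m\le\frac N2S^2+C/h$. Therefore
\[
\mathcal D\ge\frac N2S^2-C\Big(1+\frac1h\Big).
\]
If $m\ge m_0$, then $1/h\le C\ell$. If $m<m_0$, Lemma \ref{lem:small} and \eqref{H3} give $C/h\le C\ell^{1+d/2}S^2\le\frac N4S^2$, provided $\ell_0$ is large. In both cases we obtain \eqref{eq:div}.
\end{proof}

\subsection{Tails and large medians}\label{sec:moments}

We denote the tail of the second moment by $\mathcal T(r)=\int_{|x|\ge r}|x|^2\,d\mu$.

\begin{lemma}[Estimates in terms of $\G$]\label{lem:G}
We have that
\begin{gather}
\label{eq:tail}\mathcal T(r)\le\frac{C\,\G^{1/2}}{r\,\min\{h,r^2\}^{d/4}}\qquad\text{for all }r>0,\\
\label{eq:G lower}\ell^3h^{q/2}\le C\G,\qquad\iint k_{2h}(x-y)|x|^q\,d\mu\,d\mu\le C\G,\qquad\M_q\le N\G.
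\end{gather}
\end{lemma}

\begin{proof}
Let $\sigma=|x|^{q/2}\mu$, so that $\G=Q_h(\sigma)$. For $s\ge r$, the annulus $E_s=\{s\le|x|<2s\}$ has diameter at most $4s$. By \eqref{eq:pairs},
\[
s^q\mu(E_s)^2\le\sigma(E_s)^2\le\frac{Cs^d\,\G}{\min\{h,r^2\}^{d/2}}.
\]
Since $q-d=6$, summing $4s^2\mu(E_s)$ over $s=r,2r,4r,\dots$ gives \eqref{eq:tail}.

Take now $r=m/2$, so that $r^2\ge h$. By \eqref{eq:m mass}, $\mathcal T(r)\ge m^2/32$. Thus \eqref{eq:tail} gives $m^6h^{d/2}\le C\G$, which is the first bound in \eqref{eq:G lower}. Distinguishing whether $|x-y|\le|x|/2$ or not, we see that $|x|^q\le C(|x|^{q/2}|y|^{q/2}+|x-y|^q)$. Hence, by \eqref{eq:doubling} and the first bound,
\[
\iint k_{2h}(x-y)|x|^q\,d\mu\,d\mu\le C\big(Q_{2h}(\sigma)+h^{q/2}\big)\le C\G.
\]
For the last bound we keep only the diagonal terms in $\G$.
\end{proof}

\begin{lemma}[Dissipation of the $q$-th moment]\label{lem:moment}
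We have that
\[
\int|x|^{q-2}x\cdot u(x)\,d\mu(x)\le C-\frac\lambda4\G.
\]
\end{lemma}

\begin{proof}
Write $z=x-y$ and notice that $|z|^2k_h(z)\le h\,k_{2h}(z)$. After symmetrisation, the repulsive part of $u$ contributes
\[
\frac1h\iint k_h(z)\,z\cdot\big(|x|^{q-2}x-|y|^{q-2}y\big)\,d\mu\,d\mu\le C\iint k_{2h}(z)|x|^{q-2}\,d\mu\,d\mu.
\]
For the other part, \eqref{H1} and \eqref{H2} give
\[
-x\cdot\nabla V(y)\le-\lambda|x|^2+b+L|x||z|\le-\frac\lambda2|x|^2+b+\frac{L^2}{2\lambda}|z|^2.
\]
By symmetry, $\iint k_h(z)|x|^q\,d\mu\,d\mu\ge\G$. Therefore
\[
\int|x|^{q-2}x\cdot u\,d\mu\le-\frac\lambda2\G+C(1+h)\iint k_{2h}(z)|x|^{q-2}\,d\mu\,d\mu.
\]
By Young's inequality and \eqref{eq:G lower}, the last term is at most
\[
\frac\lambda8\G+C\big(1+h^{q/2}\big)\le\Big(\frac\lambda8+\frac C{\ell^3}\Big)\G+C.
\]
We conclude by taking $\ell_0$ large.
\end{proof}

\section{From the Stein discrepancy to the Wasserstein distance}\label{sec:W2}

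The discrepancy only sees the low frequencies of $J$. We therefore smooth $\mu$ with a band-limited mollifier and estimate the Fisher information of the result. Smoothing arguments for lower bounds on Stein discrepancies go back to \cite{GM17}. Here the mollifier is positive, which allows us to divide by the smoothed density.

\subsection{An estimate for one configuration}

\begin{lemma}\label{lem:W2}
Assume \eqref{H1}--\eqref{H3}. If $m(X)\ge m_0$ and $r\ge\ell$, then
\[
W_2^2(\mu,\nu)\le C\left(\frac1{\ell\log r}+r^{2d+9}S^2+\frac{\ell^{d/4}}r\,\G^{1/2}\right).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Reduction and choice of scale.} Since $h\ge m_0^2/\ell$, \eqref{eq:tail} gives $\mathcal T(r)\le C\ell^{d/4}\G^{1/2}/r$. If $\mu(|x|\ge r)\ge\frac18$, then $r^2\le8\mathcal T(r)$. In that case $W_2^2(\mu,\nu)\le2\M_2+C\le C\mathcal T(r)$, and we are done.

We may thus assume that $\mu(|x|<r)>\frac78$. By \eqref{eq:m mass}, $m<2r$, and so $h\le r^2$. We set $\ee^2=h/\log r$, and record that
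\begin{equation}\label{eq:eps}
h\ge\frac{m_0^2}r,\qquad\frac{m_0}r\le\ee\le r.
\end{equation}

\textbf{Step 2. Smoothing.} Let $\omega$ be given by Lemma \ref{lem:mollifier}, $\omega_\ee=\ee^{-d}\omega(\cdot/\ee)$ and $g=\omega_\ee*\mu$. Then $W_2^2(\mu,g)\le C\ee^2$, and $\nabla g+g\nabla V=\omega_\ee*J+\mathcal R$ with
\[
\mathcal R(x)=\int\omega_\ee(x-y)\big(\nabla V(x)-\nabla V(y)\big)\,d\mu(y).
\]
By \eqref{H1} and the Cauchy--Schwarz inequality, $\int|\mathcal R|^2/g\le L^2\int|z|^2\omega_\ee\le C\ee^2$. Theorem \ref{th:WI} now gives
\begin{equation}\label{eq:W2 Fisher}
W_2^2(\mu,\nu)\le C\ee^2+C\int_{\Rd}\frac{|\omega_\ee*J|^2}g.
\end{equation}

\textbf{Step 3. The region $|x|\le2r$.} Here the lower bound on $\omega$ and \eqref{eq:eps} give $g\ge c\,\ee^4r^{-d-4}\ge c\,r^{-d-8}$. Moreover, $\widehat{\omega_\ee}$ is bounded by $1$ and vanishes for $|\zeta|>1/\ee$. By \eqref{eq:S},
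\[
\|\omega_\ee*J\|_{L^2}^2\le(\pi h)^{-d/2}e^{h/(4\ee^2)}S^2\le Cr^{\frac d2+\frac14}S^2.
\]
This region therefore contributes at most $Cr^{2d+9}S^2$ to \eqref{eq:W2 Fisher}.

\textbf{Step 4. The region $|x|>2r$.} Since $|\nabla\omega_\ee|\le Cr\,\omega_\ee$ and $|\nabla V(y)|\le C(1+|y|)$, the Cauchy--Schwarz inequality yields
\[
\frac{|\omega_\ee*J(x)|^2}{g(x)}\le C\int\omega_\ee(x-y)\,(r^2+|y|^2)\,d\mu(y).
\]
We integrate over $|x|>2r$. The points $|y|\ge r$ contribute at most $C\mathcal T(r)$. The points $|y|<r$ contribute at most $Cr^2\int_{|z|>r}\omega_\ee\le C\ee^4r^{-2}\le C\ee^2$.

\textbf{Step 5. Conclusion.} We have shown that $W_2^2(\mu,\nu)\le C(\ee^2+r^{2d+9}S^2+\mathcal T(r))$. By \eqref{eq:m mass},
\[
\ee^2=\frac{m^2}{\ell\log r}\le\frac{C\big(1+W_2^2(\mu,\nu)\big)}{\ell\log r}.
\]
For $\ell_0$ large, the term in $W_2^2$ is absorbed by the left-hand side.
\end{proof}

\subsection{Averaging. Proof of Proposition \ref{prop:average}}

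Let $r=\Theta^{1/(2d+12)}$, so that $r\ge\ell^{d+2}$. By Lemma \ref{lem:W2} and Jensen's inequality,
\[
\int_{\{m\ge m_0\}}W_2^2(\mu_X,\nu)\,d\mathbb P\le CA\left(\frac1{\ell\log r}+\frac\ell{r^3}+\frac{\ell^{d/4}}r\right)\le\frac{CA}{\ell\log r},
\]
where we used $\ell^{1+d/4}\le\sqrt r$ and $\log r\le\sqrt r$. On the other hand, Lemma \ref{lem:small} and Markov's inequality give
\[
\mathbb P(m<m_0)\le\frac{CA\ell^{1+d/2}}\Theta\le\frac{CAr}\Theta.
\]
Since $W_2^2(\mu_X,\nu)\le2\M_q^{2/q}+C\le CA\Theta^{1/2}$ almost everywhere, the set $\{m<m_0\}$ contributes at most $CA^2r\Theta^{-1/2}\le CA^2r^{-2}\le CA^2/(\ell\log r)$. Finally, $\log\Theta=(2d+12)\log r$. \qed

\section{Long-time behaviour of the particle system}

Along any solution, Lemma \ref{lem:moment} and \eqref{eq:G lower} give $\frac d{dt}\M_q\le C-c\,\G\le C-c\,\M_q/N$. Hence, for $t<t_*$,
\begin{equation}\label{eq:moments flow}
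\M_q(X_t)\le e^{-ct/N}\M_q(X^0)+C\min\{t,N\},\qquad\int_0^t\G(X_s)\,ds\le C\big(\M_q(X^0)+t\big).
\end{equation}
In particular, every solution is bounded. If $t_*<\infty$, the solution eventually leaves every compact subset of $\U$, and so $m(X_t)\to0$ as $t\nearrow t_*$.

\subsection{Expansion of volume. Proof of Theorem \ref{th:global}}\label{sec:global}

With $\Lambda$ as in \eqref{eq:div}, we define
\[
Z_t(X^0)=\exp\left(\int_0^t\Lambda(X_s)\,ds\right),\qquad\Xi(X^0)=\int_0^{t_*}e^{-t}Z_t(X^0)\,dt.
\]
We set $\Xi=\infty$ on the null set $\R^{dN}\setminus\U$.

\textbf{Step 1. $\Xi$ is integrable.} Fix $t>0$ and a compact subset $\mathcal K$ of the open set $\{t_*>t\}$. Up to time $t$, the trajectories issued from $\mathcal K$ stay in a compact subset of $\U$. Let $B^\delta$ be a standard mollification of $B$ near this set. As $\delta\to0$, its trajectories $X^\delta_s$ converge to $X_s$ uniformly in $[0,t]\times\mathcal K$.

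By \eqref{eq:div}, $\diver B$ is bounded below almost everywhere by the continuous function $\Lambda+\sum_i\nabla V(x_i)\cdot B_i$. Hence the divergence $\mathcal D^\delta$ of $B^\delta$ with respect to $\nu_N$ satisfies $\mathcal D^\delta\ge\Lambda-o(1)$ locally uniformly. By Liouville's formula,
\[
\int_{\mathcal K}\exp\left(\int_0^t\mathcal D^\delta(X^\delta_s)\,ds\right)d\nu_N=\nu_N\big(X_t^\delta(\mathcal K)\big)\le1.
\]
Letting $\delta\to0$ and exhausting $\{t_*>t\}$, we get $\int_{\{t_*>t\}}Z_t\,d\nu_N\le1$. By Tonelli's theorem,
\begin{equation}\label{eq:Xi}
\int\Xi\,d\nu_N\le1.
\end{equation}

\textbf{Step 2. If $t_*<\infty$, then $\Xi=\infty$.} In this case the solution is bounded and $m\to0$. By \eqref{eq:m Lip} and the last bound of Lemma \ref{lem:u}, $|\frac d{dt}m|\le4\sqrt\ell/m$ for almost every $t$ close to $t_*$. Thus $m(X_t)^2\le8\sqrt\ell\,(t_*-t)$ near $t_*$. There, Lemma \ref{lem:small} and \eqref{H3} give
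\[
\Lambda(X_t)\ge\frac{cN\ell^{-(d+1)/2}}{t_*-t}-C\ell\ge\frac1{t_*-t}-C\ell.
\]
Hence $Z_t$ is bounded below by a positive multiple of $(t_*-t)^{-1}$, and $\Xi=\infty$.

By \eqref{eq:Xi}, $\Xi$ is finite almost everywhere, and the theorem follows. \qed

\subsection{Convergence to the target. Proof of Theorem \ref{th:flow}}\label{sec:long}

Let $\Xi(X^0)<\infty$, so that the solution is global, and let $T\ge1$. Since $\Lambda\ge-C\ell$, we have $Z_t\ge e^{-C\ell}Z_T$ for $t\in[T,T+1]$. Therefore $Z_T\le e^{T+1+C\ell}\,\Xi$. Taking logarithms,
\begin{equation}\label{eq:S average}
\frac1T\int_0^TS(X_t)^2\,dt\le\frac{4\log\Xi(X^0)}{NT}+\frac{C\ell}N.
\end{equation}

For the second assertion we take $\mathcal N=\{\Xi>e^{KN}\}$, which has measure at most $e^{-KN}$ by \eqref{eq:Xi}. The bound on $S$ is then \eqref{eq:S average}. By \eqref{eq:moments flow} and \eqref{eq:S average}, the measure $\mathbb P=\frac1T\int_0^T\delta_{X_t}\,dt$ satisfies the hypotheses of Proposition \ref{prop:average} with $\Theta=\min\{T,N\}$ and $A=CK$. This gives the bound on $W_2$.

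For the first assertion, by \eqref{eq:moments flow} we can choose $t_0$ such that $\M_q(X_t)\le CN$ for $t\ge t_0$. Let $\mathbb P=\frac1{T-t_0}\int_{t_0}^T\delta_{X_t}\,dt$. For $T$ large, depending on $X^0$, the same two estimates show that Proposition \ref{prop:average} applies with $\Theta=N$ and with $A$ depending only on $d$ and $V$. The interval $[0,t_0]$ does not affect the upper limit. \qed

\section{The algorithm in discrete time}\label{sec:scheme}

The map $F$ may fail to be injective when the step is large compared with the bandwidth. We work on a set where this does not happen, and use the volume estimate to show that few trajectories leave it. In this section the constants may also depend on $K$.

\subsection{A set of regular configurations}

By \eqref{H2}, $V\ge\frac\lambda4|x|^2-C$. Hence $e^{-V}$ is bounded and $\int e^{\lambda|x|^2/8}\,d\nu<\infty$. Markov's inequality gives
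\[
\nu_N(\M_2\ge R^2)\le\big(Ce^{-\lambda R^2/8}\big)^N.
\]
If $m\le2\delta$, some particle has at least $(N-1)/2$ others within distance $2\delta$. Thus, for $\delta$ small,
\[
\nu_N(m\le2\delta)\le N2^N(C\delta^d)^{(N-1)/2}.
\]
We can therefore fix $\delta\in(0,1)$ and $R$, depending only on $d$, $V$ and $K$, such that
\begin{equation}\label{eq:Omega}
\Omega=\{m>2\delta,\ \M_2<R^2\}\qquad\text{satisfies}\qquad\nu_N(\R^{dN}\setminus\Omega)\le e^{-(K+4)N}.
\end{equation}

\begin{lemma}[Estimates for one step]\label{lem:step}
There are $c_1,C_1>0$ with the following property. If $\eta\le c_1/\ell$, then for every Borel function $\varphi\ge0$,
\begin{equation}\label{eq:one step}
\int_\Omega\varphi(F(X))\exp\left(\eta\Big(\frac N4S(X)^2-C_1\ell\Big)\right)d\nu_N(X)\le\int\varphi\,d\nu_N.
\end{equation}
Furthermore,
\begin{equation}\label{eq:one step moment}
\M_q(F(X))\le\M_q(X)+\eta\big(C-c\,\G(X)\big)\qquad\text{for all }X\in\Omega.
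\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Bounds on $B$ and $DB$.} Let $\Omega'=\{m>\delta,\ \M_2<(R+1)^2\}$. It contains the $|\cdot|_\infty$-ball of radius $\delta/2$ around each point of $\Omega$. On $\Omega'$ we have $c/\ell\le h\le C/\ell$, by \eqref{eq:m mass}, and $\int|\nabla V|^2d\mu\le C$. By \eqref{eq:S} and Lemma \ref{lem:u}, $S^2\le C\sqrt\ell\,S$. Hence
\[
|B|_\infty\le S\le C\sqrt\ell\qquad\text{on }\Omega'.
\]
Differentiating \eqref{eq:u} gives $|D_yP(x,y)|\le C(\ell+\sqrt\ell\,|\nabla V(y)|)$. Together with Lemma \ref{lem:u} and \eqref{eq:m Lip}, this shows that the blocks in \eqref{eq:DB} satisfy
\[
|A^{(1)}_{ii}|\le C\sqrt\ell\,S,\qquad|A^{(2)}_{ij}|\le\frac CN\big(\ell+\sqrt\ell\,|\nabla V(x_j)|\big),\qquad\sum_j|A^{(3)}_{ij}|\le CS.
\]
Let $\|\cdot\|_\infty$ be the operator norm induced by $|\cdot|_\infty$, and $\|\cdot\|_{HS}$ the Hilbert--Schmidt norm. Almost everywhere in $\Omega'$ we obtain
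\begin{equation}\label{eq:DB norms}
\|DB\|_\infty\le C\ell,\qquad\|DB\|_{HS}^2\le C\ell\,(NS^2+\ell).
\end{equation}
The choice of $|\cdot|_\infty$ matters, since the corresponding Euclidean bound for $A^{(3)}$ has a factor $\sqrt N$.

\textbf{Step 2. $F$ is injective on $\Omega$.} For $c_1$ small, $\eta|B|_\infty<\delta/4$ and $\eta\|DB\|_\infty\le\frac12$ in $\Omega'$. If $X,Y\in\Omega$ and $F(X)=F(Y)$, then $|X-Y|_\infty<\delta/2$. The map $\eta B$ is $\frac12$-Lipschitz on the ball of radius $\delta/2$ around $X$. Thus $|X-Y|_\infty=\eta|B(X)-B(Y)|_\infty\le\frac12|X-Y|_\infty$, and $X=Y$.

\textbf{Step 3. The Jacobian.} We expand the determinant as in \cite{Liu17,KSALG20,BBG25}. The complex eigenvalues $w_k$ of $\eta DB$ satisfy $|w_k|\le\frac12$, so $\log|1+w_k|\ge\operatorname{Re}w_k-|w_k|^2$. By Schur's inequality, $\sum_k|w_k|^2\le\eta^2\|DB\|_{HS}^2$. Hence
\[
\log|\det DF|\ge\eta\trace DB-\eta^2\|DB\|_{HS}^2.
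\]
By \eqref{H1}, $V(x_i+\eta B_i)-V(x_i)\le\eta\nabla V(x_i)\cdot B_i+\frac L2\eta^2S^2$. Using \eqref{eq:DB norms} and Proposition \ref{prop:div}, we find that almost everywhere in $\Omega$
\begin{align*}
\log|\det DF|-\sum_{i=1}^N\big(V(x_i+\eta B_i)-V(x_i)\big)&\ge\eta\,\mathcal D-C\eta^2\ell\,(NS^2+\ell)\\
&\ge\eta\Big(\frac N4S^2-C_1\ell\Big).
\end{align*}
In the last inequality we took $c_1$ small and used the bound $\mathcal D\ge\frac N2S^2-C(1+1/h)$ from the proof of that proposition. The change of variables formula for injective locally Lipschitz maps \cite[Section 3.3]{EG15} now gives \eqref{eq:one step}.

\textbf{Step 4. The moment.} On $\Omega$, \eqref{eq:u} and \eqref{H1} give $|u(x)|\le C(\sqrt\ell+|x|)\,k_{2h}*\mu(x)$. Since $k_{2h}*\mu\le1$ and $\eta|u|\le1$, Taylor's formula yields
\[
|x+\eta u(x)|^q\le|x|^q+q\eta|x|^{q-2}x\cdot u(x)+C\eta^2\ell\,(1+|x|^q)\,k_{2h}*\mu(x).
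\]
We integrate with respect to $\mu$. By \eqref{eq:G lower}, the last term contributes at most $C\eta^2\ell(1+\G)$. For $c_1$ small, Lemma \ref{lem:moment} gives \eqref{eq:one step moment}.
\end{proof}

\subsection{Iteration. Proof of Theorem \ref{th:scheme} and Corollary \ref{cor:iid}}

\begin{proof}[Proof of Theorem \ref{th:scheme}]
Take $c_K=\min\{1,c_1,1/C_1\}$. Then $C_1\ell T\le N$ and $n\le N^2$. Let $\Omega_0=\R^{dN}$, and let $\Omega_j$ be the set of $X^0$ such that $X^0,\dots,X^{j-1}\in\Omega$. Applying \eqref{eq:one step} $j$ times, we get for $j\le n$
\begin{equation}\label{eq:j steps}
\int_{\Omega_j}\varphi(X^j)\exp\left(\frac{\eta N}4\sum_{i<j}S(X^i)^2\right)d\nu_N(X^0)\le e^N\int\varphi\,d\nu_N.
\end{equation}
First let $\varphi$ be the indicator function of $\R^{dN}\setminus\Omega$. By \eqref{eq:Omega}, $\nu_N(\Omega_j\setminus\Omega_{j+1})\le e^{-(K+3)N}$. Summing over $j<n$, the complement of $\Omega_n$ has measure at most $e^{-(K+1)N}$. Next let $\varphi=1$ and $j=n$ in \eqref{eq:j steps}. By Markov's inequality,
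\begin{equation}\label{eq:sum S}
\eta\sum_{j<n}S(X^j)^2\le4(K+2)
\end{equation}
on $\Omega_n$, except on a set of measure at most $e^{-(K+1)N}$. We let $\mathcal N$ be the union of these two exceptional sets.

Let $X^0\notin\mathcal N$ with $\M_q(X^0)\le K$. The bound on $S$ is \eqref{eq:sum S}. Summing \eqref{eq:one step moment},
\[
\max_{j<n}\M_q(X^j)\le CT,\qquad\frac1n\sum_{j<n}\G(X^j)\le C.
\]
Thus Proposition \ref{prop:average} applies to $\mathbb P=\frac1n\sum_{j<n}\delta_{X^j}$ with $\Theta=T$. A minimum is at most an average, so $TS(X^{j_*})^2+\G(X^{j_*})\le C$. The proposition therefore also applies to $\mathbb P=\delta_{X^{j_*}}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
Choose $K$ such that $K-1$ exceeds both the relative entropy and the $q$-th moment of $\mu^0$. By the law of large numbers, with probability tending to $1$,
\[
\M_q(X^0)\le K\qquad\text{and}\qquad\prod_{i=1}^N\frac{d\mu^0}{d\nu}(x_i^0)\le e^{(K-1)N}.
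\]
The probability that this happens and $X^0\in\mathcal N$ is at most $e^{(K-1)N}\nu_N(\mathcal N)\le e^{-N}$. For $N$ large we may apply Theorem \ref{th:scheme} with $\eta=c_K/\log N$ and $n=N$.
\end{proof}

\section{An example of slow convergence}\label{sec:example}

We finish by showing that the particles do not remove oscillations of wavelength $c/\log N$ for a polynomially long time. Stability near the target on such time scales was obtained for fixed kernels, by a different argument, in \cite{CS25}.

\begin{theorem}
Let $d=1$, let $\nu$ be the standard Gaussian, and let $\ell=\log N$. There are $K\ge1$ and $c>0$ such that, for $N$ large, the set of $X^0$ with $\M_q(X^0)\le K$ and
\[
W_2(\mu_t,\nu)\ge\frac c{\log N}\qquad\text{for all }0\le t\le N^{1/11}
\]
has $\nu_N$-measure greater than $e^{-KN}$.
\end{theorem}

\begin{proof}
\textbf{Step 1. The initial data.} Let $a=10^{-3}$, $\xi=a^{-1}\log N$ and $\mu^0=(1+\sin\xi x)\,\nu$. This is a probability measure, and $\mu^0\le2\nu$. Testing with the $1$-Lipschitz function $\xi^{-1}\sin\xi x$ gives
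\begin{equation}\label{eq:far}
W_2(\mu^0,\nu)\ge\frac1{3\xi}.
\end{equation}
For $N$ independent samples of a measure on $\R$ with bounded seventh moment, the expected squared $W_2$ error of the empirical measure is $O(N^{-1/2})$ \cite[Theorem 1]{FG15}. Hence, for a suitable $K\ge1$ and $N$ large, the conditions $\M_q(X^0)\le K$ and $W_2(\mu_{X^0},\mu^0)\le N^{-1/5}$ define a set of $(\mu^0)^{\otimes N}$-measure at least $\frac12$. Its $\nu_N$-measure is at least $2^{-N-1}>e^{-KN}$. We fix $X^0$ in this set.

\textbf{Step 2. A holomorphic flow.} The density of $\mu^0$ is at most $1$. If $m(X)\le\frac1{16}$, then by \eqref{eq:m mass} some interval of length $\frac18$ carries half of $\mu_X$, and so $W_2(\mu_X,\mu^0)\ge\frac1{32}$. In particular $X^0\in\U$. Let
\[
T_1=\sup\Big\{t<t_*:\int_0^tS(X_s)\,ds\le N^{-1/20}\Big\}.
\]
For $t<T_1$, each particle has moved by at most $N^{-1/20}$. Thus
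\begin{equation}\label{eq:near}
W_2(\mu_t,\mu^0)\le2N^{-1/20},
\end{equation}
and $m(X_t)>\frac1{16}$. It follows that, if $T_1$ is finite, then $T_1<t_*$ and $\int_0^{T_1}S=N^{-1/20}$.

Let $u_t$ be the field \eqref{eq:u} generated by $X_t$. It is entire, and the proof of Lemma \ref{lem:u} gives
\[
|u_t(x+iy)|\le e^{2y^2/h}S(X_t)\le N^{1/40}S(X_t)\qquad\text{for }|y|\le4a,\ t<T_1.
\]
Hence the flow $\psi_t$ of $u_t$ is holomorphic on $|\operatorname{Im}z|<3a$, where $|\psi_t(z)-z|\le N^{-1/40}$. On $\R$ it is an increasing diffeomorphism, and $x_i(t)=\psi_t(x_i^0)$. By Cauchy's estimates, for $N$ large, the function
\[
H_t(z)=\log\psi_t'(z)-\tfrac12\big(\psi_t(z)^2-z^2\big)
\]
is holomorphic on $|\operatorname{Im}z|<2a$ and satisfies $|H_t(z)|+|H_t'(z)|\le1+|z|$ there.

\textbf{Step 3. The discrepancy stays small.} We have $\partial_tH_t=u_t'(\psi_t)-\psi_t\,u_t(\psi_t)$. By \eqref{eq:S},
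\[
\int_0^tS(X_s)^2\,ds=\int H_t\,d\mu_{X^0}=\int H_t\,d\nu+\int H_t\sin(\xi x)\,d\nu+\int H_t\,d(\mu_{X^0}-\mu^0).
\]
A change of variables gives $\int e^{H_t}d\nu=1$, so the first term is non-positive by Jensen's inequality. In the second term we write the sine in terms of $e^{\pm i\xi x}$ and shift the contours to $\operatorname{Im}z=\pm a$. This bounds it by $Ce^{-a\xi}=C/N$. The third term is at most $CW_2(\mu_{X^0},\mu^0)$, by the bound on $H_t'$. Therefore $\int_0^tS^2\le CN^{-1/5}$ for all $t<T_1$.

If $T_1$ is finite, the Cauchy--Schwarz inequality gives $N^{-1/10}\le CT_1N^{-1/5}$. Thus $T_1>N^{1/11}$ for $N$ large, and we conclude from \eqref{eq:far} and \eqref{eq:near}.
\end{proof}

\appendix
\section{A transport inequality and a positive mollifier}\label{ap:tools}

Cattiaux, Guillin and Wu \cite{CGW10} show that a lower bound on $D^2V$ and \eqref{H2} imply a logarithmic Sobolev inequality for $\nu$. By the theorem of Otto and Villani \cite{OV00}, Talagrand's quadratic transport inequality then holds as well. Combining the two gives the following statement.

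\begin{theorem}[\cite{CGW10,OV00}]\label{th:WI}
Assume \eqref{H1} and \eqref{H2}. There is $C=C(d,V)$ such that every positive $C^1$ probability density $g$ with finite second moment satisfies
\[
W_2^2(g,\nu)\le C\int_{\Rd}\frac{|\nabla g+g\nabla V|^2}g\,dx.
\]
\end{theorem}

\begin{lemma}\label{lem:mollifier}
Let $w(x)=(1+|x|^2)^{-(d+4)/2}$. There is a smooth probability density $\omega$ on $\Rd$ such that $cw\le\omega\le Cw$, $|\nabla\omega|\le C\omega$, and $\widehat\omega$ is supported in the closed unit ball.
\end{lemma}

\begin{proof}
Take a non-zero smooth function $\chi$ supported in $\{|\zeta|\le\frac12\}$, and let $\theta=|\check\chi|^2$. Then $\theta$ is a non-negative Schwartz function, and $\widehat\theta$ is supported in the closed unit ball. Let $\omega$ be the multiple of $\theta*w$ with integral $1$. The two-sided bound follows from Peetre's inequality $c\,w(x)w(y)\le w(x-y)\le Cw(x)/w(y)$. The gradient bound follows from $|\nabla w|\le(d+4)w$.
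\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba22} J.~Ba, M.~A. Erdogdu, M.~Ghassemi, S.~Sun, T.~Suzuki, D.~Wu, and T.~Zhang. Understanding the variance collapse of SVGD in high dimensions. In \emph{International Conference on Learning Representations}, 2022.

\bibitem{BBK26} K.~Balasubramanian, S.~Banerjee, and A.~Korba. Uniform-in-time propagation-of-chaos for Stein variational gradient descent. arXiv:2607.00149.

\bibitem{BBG25} S.~Banerjee, K.~Balasubramanian, and P.~Ghosal. Improved finite-particle convergence rates for Stein variational gradient descent. In \emph{International Conference on Learning Representations}, 2025. arXiv:2409.08469.

\bibitem{BK26} S.~Banerjee and D.~Kim. Quantitative target convergence and uniform-in-time propagation of chaos for Langevin-regularized SVGD. arXiv:2608.28827.

\bibitem{CS25} J.~A. Carrillo and J.~Skrzeczkowski. Convergence and stability results for the particle system in the Stein gradient descent method. \emph{Math. Comp.}, 94, 2025.

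\bibitem{CGW10} P.~Cattiaux, A.~Guillin, and L.-M. Wu. A note on Talagrand's transportation inequality and logarithmic Sobolev inequality. \emph{Probab. Theory Related Fields}, 148:285--304, 2010.

\bibitem{DNS23} A.~Duncan, N.~N\"usken, and L.~Szpruch. On the geometry of Stein variational gradient descent. \emph{J. Mach. Learn. Res.}, 24, 2023.

\bibitem{EG15} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, revised edition, 2015.

\bibitem{FG15} N.~Fournier and A.~Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields}, 162:707--738, 2015.

\bibitem{GM17} J.~Gorham and L.~Mackey. Measuring sample quality with kernels. In \emph{International Conference on Machine Learning}, 2017.

\bibitem{HBBG26} Y.~He, K.~Balasubramanian, S.~Banerjee, and P.~Ghosal. Finite-particle rates for regularized Stein variational gradient descent. arXiv:2602.05172.

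\bibitem{Imp26} Improved analysis of Stein variational gradient descent. Preprint, arXiv:2612.41400.

\bibitem{KSALG20} A.~Korba, A.~Salim, M.~Arbel, G.~Luise, and A.~Gretton. A non-asymptotic analysis for Stein variational gradient descent. In \emph{Advances in Neural Information Processing Systems} 33, 2020.

\bibitem{Liu17} Q.~Liu. Stein variational gradient descent as gradient flow. In \emph{Advances in Neural Information Processing Systems} 30, 2017.

\bibitem{LW16} Q.~Liu and D.~Wang. Stein variational gradient descent: a general purpose Bayesian inference algorithm. In \emph{Advances in Neural Information Processing Systems} 29, 2016.

\bibitem{LSS26} Y.~Liu, Z.~Si, and A.~Strang. Sample continuation in Bayesian hierarchical model via variational inference. arXiv:2604.15469.

\bibitem{LLN19} J.~Lu, Y.~Lu, and J.~Nolen. Scaling limit of the Stein variational gradient descent: the mean field regime. \emph{SIAM J. Math. Anal.}, 51:648--671, 2019.

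\bibitem{MWWZ25} M.~Melcher, S.~Weissmann, A.~C. Wilson, and J.~Zech. Adaptive kernel selection for Stein variational gradient descent. arXiv:2510.02067.

\bibitem{Nash58} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80:931--954, 1958.

\bibitem{OV00} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.}, 173:361--400, 2000.

\bibitem{SM23} J.~Shi and L.~Mackey. A finite-particle convergence rate for Stein variational gradient descent. In \emph{Advances in Neural Information Processing Systems} 36, 2023.

\bibitem{TdH26} T.~Teolis and M.~V. de~Hoop. Target-adapted Green--Bessel SVGD: uniform-in-time propagation of chaos and last-iterate consistency. arXiv:2609.08122.

\end{thebibliography}
\end{document}
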